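\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\title[The interior gradient estimate for anisotropic flows]
{A two-point proof of the interior gradient estimate for anisotropic mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Clutterbuck's interior gradient estimate for bounded graphs
moving by anisotropic mean curvature flow. The proof compares two points of the graph
and does not differentiate the equation. It needs neither of the two restrictions on the
area integrand that appear in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the graph of a function $u$ moves by its mean curvature. Ecker and
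Huisken \cite{EH} bounded its gradient locally in terms of the initial gradient. Evans
and Spruck \cite{ES} showed that at positive times a bound on the height is enough, and
Colding and Minicozzi \cite{CM} found the sharp form of that estimate, which is
exponential in $\|u\|_\infty^2/t$.

Clutterbuck \cite{C} extended this to anisotropic mean curvature flow, under two
restrictions on the anisotropy. Her proof applies the maximum principle to the evolution
equation of the gradient, and the restrictions control the error terms in that equation.
For periodic solutions they can be avoided by comparing the values of $u$ at two points
\cite{Cthesis,AC}, but the resulting estimates are not local in space. Here we localise the
two-point argument, and obtain the theorem of \cite{C} for every anisotropy.

We use the setting of \cite{A,C}. Write $\phi^1,\dots,\phi^n,\phi^0$ for the standard
basis of $\R^n\times\R$, and identify $\xi\in\R^n$ with $(\xi,0)$. The area integrand
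$F$ is positive and $C^3$ on $\R^{n+1}\setminus\{0\}$, positively homogeneous of degree one,
and has uniformly convex sublevel sets. Thus the symmetric matrix
\[
G_\nu:=F(\nu)\,D^2F|_\nu
\]
is homogeneous of degree zero in $\nu$, annihilates $\nu$, and is positive definite on
$\nu^\perp$. The flow is
\begin{equation}\label{flow}
u_t=\sum_{i,j=1}^n G^{ij}_\nu\,u_{ij},\qquad \nu=Du-\phi^0=(Du,-1).
\end{equation}
Constants that depend on $F$ may also depend on $n$.

The two restrictions in \cite{C} are the following.

\smallskip
\noindent\textbf{Smallness condition.} \emph{For some $C_1>0$, the tensor
$Q_\nu:=F(\nu)^2D^3F|_\nu$ satisfies}
\begin{equation}\label{small}
Q_\nu(v_1,v_2,v_3)\le C_1\prod_{i=1}^3G_\nu(v_i,v_i)^{1/2}
\quad\text{whenever } DF|_\nu(v_i)=0\text{ for } i=1,2,3.
\end{equation}

\noindent\textbf{Symmetry condition.} \emph{For all $p\in\R^n$,}
\begin{equation}\label{sym}
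F(p+\phi^0)=F(p-\phi^0).
\end{equation}

Neither is assumed in our first two theorems.

\begin{theorem}\label{local}
There is a constant $C$, depending only on $F$, with the following property. If $u$ is a
$C^2$ solution of \eqref{flow} on $\overline B_{CM}(x_0)\times[0,T]$ and $|u|\le M$, then
\[
|Du(x_0,t)|\le\exp\left(2+\frac{CM^2}{t}\right)\qquad\text{for }0<t\le T.
\]
\end{theorem}

The main theorem of \cite{C}, Theorem 3 there, concerns bounded $C^3$ solutions on
$\R^n\times[0,T]$. It assumes $n>1$, \eqref{sym}, and \eqref{small} with
$C_1^2<2/\sqrt n$. Its conclusion follows from Theorem~\ref{local} without these assumptions.

\begin{theorem}[Interior estimate]\label{main}
Let $u$ be a $C^2$ solution of \eqref{flow} on $\R^n\times[0,T]$ with $|u|\le M$, and let
$R>0$. Then
\begin{equation}\label{est}
F(Du-\phi^0)\le\max\left\{t^{q/2}\exp\left(\frac{Aq(|u|-2M)^2}{4t}\right)
\left(R^2-2kt-|x|^2\right)^{-r},\,P\right\}
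\end{equation}
wherever $|x|^2<R^2-2kt$ and $0<t\le T'$. Here $A$ depends only on $F$, $r=2$, and
$P,k>0$ are arbitrary. One may take either $q=2$ and $T'=T'(F,M,R)$, or $T'=M^4/4$ and
$q=q(F,R)\ge2$.
\end{theorem}

The dependence on $R$ is not listed in the statement in \cite{C}, but the proof there also
chooses $q$ in terms of $R$. Some such dependence is necessary: otherwise, letting
$R\to\infty$ would give $F(Du-\phi^0)\le P$ for all small $t$, however steep the initial data.

Theorem~\ref{local} uses the solution on a ball that is large compared with its height.
The next result is not needed for Theorem~\ref{main}. We include it because the method of
\cite{C} also applies to solutions that exist only on a small ball, and that case has a
short proof too.

\begin{theorem}\label{smallball}
Suppose that $F$ satisfies \eqref{sym}, and \eqref{small} with $C_1^2<4/n$. Then
\eqref{est} holds in the same region for every $R>0$ and every $C^3$ solution on
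$\overline B_R\times[0,T]$ with $|u|\le M$. Here $A$, $P$, $k$ and $r>1$ depend only on $F$
and $C_1$, while $q\ge2$ and $T'$ may also depend on $M$ and $R$.
\end{theorem}

The range $C_1^2<4/n$ contains $C_1^2<2/\sqrt n$ only when $n\le4$. The remark at the end
of the paper explains the difference. For solutions defined only on a small ball we make
no claim outside this range.

The closest earlier argument to our proof of Theorem~\ref{local} is that of Andrews and
Clutterbuck \cite{AC}, which develops Kruzhkov's doubling of variables \cite{Kr}. Pairing
directions through square roots of the coefficients, with one direction reversed, is the
device of Ishii and Lions \cite{IL} and of coupling by reflection \cite{LR}; see
\cite{PP} for the connection. Cut-off functions that depend on the height go back to
Korevaar \cite{Ko}. What we add is the barrier of Lemma~\ref{barrier}. A cut-off makes the
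normals at the two points differ, which produces an error of size $|\rho_x|^2/\rho$ when
$\rho$ is the distance between the points. We regard $\rho$ as a function of the
difference in height, and absorb the error by its convexity in that variable.

Section 2 contains two elementary lemmas. Theorems \ref{local} and \ref{main} are proved
in Section 3, and Theorem \ref{smallball} in Section 4.

\section{Two lemmas on the coefficients and the barrier}

Let $S_\nu$ be the nonnegative symmetric square root of $G_\nu$. It is homogeneous of degree
zero in $\nu$, and its range is $\nu^\perp$.

\begin{lemma}\label{root}
There is $\Lambda\ge1$, depending only on $F$, such that
\begin{gather*}
\Lambda^{-1}|v|\le|S_\nu v|\le\Lambda|v|\quad\text{for }v\perp\nu,\\
\|S_{\nu'}-S_\nu\|\le\Lambda|\nu'-\nu|\quad\text{for }|\nu|\ge1,\ \nu'\ne0.
\end{gather*}
\end{lemma}

\begin{proof}
On the unit sphere, $S_\nu=(G_\nu+\nu\otimes\nu)^{1/2}-\nu\otimes\nu$. The square root is
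smooth on positive definite matrices, so $S$ is $C^1$ on the sphere. Both claims follow from
compactness, homogeneity and the inequality
$\bigl|\nu'/|\nu'|-\nu/|\nu|\bigr|\le2|\nu'-\nu|/|\nu|$.
\end{proof}

Given $L,\beta>0$, put $\ell=|x|^2/L^2$ and $N=1+\beta/t$. For $x\in\R^n$, $0\le s\le1$ and
$t>0$ define
\begin{equation}\label{rho}
\rho(x,s,t)=e^{N(s-2)}\,\frac{(s-\ell)^2}{s}\quad\text{if }s>\ell,
\qquad \rho(x,s,t)=0\quad\text{otherwise}.
\end{equation}
Since $0\le\rho\le se^{-N}$, this function is continuous, and it extends continuously by zero
to $t=0$.

\begin{lemma}\label{barrier}
At each point where $\rho>0$ we have
\begin{equation}\label{first}
0<\rho_s\le1,\qquad|\rho_x|\le\frac4L,\qquad\rho_t\le\frac2\beta N^2\rho .
\end{equation}
Moreover there is a number $b>0$, depending on the point, such that the second derivative
$\ddot\rho$ of $\rho$ in any direction $(\xi,\zeta)$ of $(x,s)$-space satisfies
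\begin{equation}\label{second}
\ddot\rho\ge(N^2\rho+b)\zeta^2-\frac{32b}{L^2}|\xi|^2,
\qquad\text{and}\qquad\frac{|\rho_x|^2}{\rho}\le\frac{32b}{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda=\ell/s\in[0,1)$ and $\rho=E\sigma$, where $E=e^{N(s-2)}\le e^{-N}$ and
$\sigma=s(1-\lambda)^2\le1$. Since $|D\ell|^2=4\ell/L^2\le4s/L^2$,
\begin{gather*}
0<\rho_s=E(1-\lambda^2+N\sigma)\le e^{-N}(1+N)\le1,\qquad
\rho_t=(2-s)\frac{\beta\rho}{t^2}\le\frac2\beta N^2\rho,\\
|\rho_x|^2=4E^2(1-\lambda)^2|D\ell|^2\le\frac{16E\rho}{L^2}.
\end{gather*}
This gives \eqref{first}. Set $b=E\bigl(\lambda^2+N(1-\lambda)\bigr)$. Then $b\ge\frac34E$
because $N\ge1$, and the last inequality of \eqref{second} follows.

Let dots denote derivatives in the direction $(\xi,\zeta)$, and put $\varepsilon=|\xi|/L$,
so that $|\dot\ell|\le2\varepsilon$ and $\ddot\ell=2\varepsilon^2$. Differentiating
$\sigma=s-2\ell+\ell^2/s$ and using $s\le1$, we find
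\begin{align*}
2\zeta\dot\sigma&=(1-\lambda)\bigl(2(1+\lambda)\zeta^2-4\zeta\dot\ell\bigr)
\ge(1-\lambda)(\zeta^2-16\varepsilon^2),\\
\ddot\sigma&=\frac2s(\lambda\zeta-\dot\ell)^2-2(1-\lambda)\ddot\ell
\ge\lambda^2\zeta^2-12\varepsilon^2.
\end{align*}
Therefore
\[
\ddot\rho=E\bigl(N^2\zeta^2\sigma+2N\zeta\dot\sigma+\ddot\sigma\bigr)
\ge(N^2\rho+b)\zeta^2-\bigl(12E+16EN(1-\lambda)\bigr)\varepsilon^2,
\]
and each term in the last bracket is at most $16b$.
\end{proof}

\section{The interior gradient estimate}

\begin{proof}[Proof of Theorem \ref{local}]
Take
\[
L=10\sqrt{n+1}\,\Lambda^2,\qquad\beta=2\Lambda^2,\qquad C=4L.
\]
Replacing $u$ by $u(x_0+2Mx,4M^2t)/(2M)$ preserves \eqref{flow}. So we may assume that $u$
is defined on $\overline B_{2L}\times[0,T]$ with $|u|\le\frac12$, and it is enough to prove
that $|Du(0,t)|\le e^{2N}$. In the original variables this bound is
$\exp(2+16\Lambda^2M^2/t)$, and $16\Lambda^2\le C$.

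Fix $\delta>0$ and define
\[
Z(x,y,t)=\rho(x,s,t)-|x-y|,\qquad s=u(x,t)-u(y,t)-\delta,
\]
on the compact subset of $\overline B_{2L}\times\overline B_{2L}\times[0,T]$ where $s\ge0$.
We claim that $Z<0$. Since $x\ne y$ on this set, the claim holds at $t=0$. If it fails,
there is a first time $t>0$ at which $Z=0$ at some $(x,y)$. There $0<|x-y|=\rho<1$, so
$s>\ell$, $|x|<L$ and $|y|<2L$. Thus $(x,y)$ is an interior spatial maximum of $Z$, and
$Z_t\ge0$ at this point.

Let $e=(x-y)/|x-y|$. The first derivative conditions are $\rho_sDu(x)=e-\rho_x$ and
$\rho_sDu(y)=e$. Hence the normals at $x$ and $y$ are positive multiples of
$(e-\rho_x,-\rho_s)$ and $(e,-\rho_s)$. Writing $S$ and $S'$ for the corresponding square
roots, Lemma~\ref{root} gives
\begin{equation}\label{close}
\|S-S'\|\le\Lambda|\rho_x|.
\end{equation}
For $\xi,\xi'\in\R^n$, the second derivative condition along $(x+\tau\xi,y+\tau\xi')$ is
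\begin{equation}\label{hess}
\rho_s\bigl[D^2u|_x(\xi,\xi)-D^2u|_y(\xi',\xi')\bigr]
\le\frac{|(\xi-\xi')^\perp|^2}{\rho}-\ddot\rho .
\end{equation}
Here $\perp$ denotes the component orthogonal to $e$, and $\ddot\rho$ is taken in the
direction $(\xi,\zeta)$, where $\zeta=Du(x)\cdot\xi-Du(y)\cdot\xi'$.

We now choose $n+1$ pairs $(\xi,\xi')$. The vector $(\rho_se,1)$ is tangent to the graph at
$y$, and has length at most $\sqrt2$. By Lemma~\ref{root} there is a unit vector $v_0$ with
\[
S'v_0=m\,(\rho_se,1),\qquad m\ge\frac1{\sqrt2\,\Lambda}.
\]
Complete it to an orthonormal basis $v_0,\dots,v_n$ of $\R^{n+1}$. The ranges of $S$ and $S'$
are the tangent spaces of the graph at $x$ and $y$, so we can define $\xi_\alpha$ and
$\xi'_\alpha$ by
\[
(\xi_\alpha,Du(x)\cdot\xi_\alpha)=Sv_\alpha,\qquad
(\xi'_\alpha,Du(y)\cdot\xi'_\alpha)=
\begin{cases}-S'v_0,&\alpha=0,\\ \phantom{-}S'v_\alpha,&\alpha\ge1.\end{cases}
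\]
Since $\sum_\alpha Sv_\alpha\otimes Sv_\alpha=S^2$, and likewise for $S'$, equation
\eqref{flow} says that
\[
u_t(x)=\sum_\alpha D^2u|_x(\xi_\alpha,\xi_\alpha),\qquad
u_t(y)=\sum_\alpha D^2u|_y(\xi'_\alpha,\xi'_\alpha).
\]
The vector $(\xi_\alpha-\xi'_\alpha,\zeta_\alpha)$ equals $(S-S')v_\alpha$ for
$\alpha\ge1$, and equals $(S-S')v_0+2m(\rho_se,1)$ for $\alpha=0$. By \eqref{close} and
\eqref{first},
\[
|\xi_\alpha|\le\Lambda,\qquad
|(\xi_\alpha-\xi'_\alpha)^\perp|\le\Lambda|\rho_x|,\qquad
\zeta_0\ge\frac{\sqrt2}{\Lambda}-\frac{4\Lambda}{L}\ge\frac1\Lambda .
\]
Summing \eqref{hess} over these pairs and using \eqref{second}, we obtain
\[
\rho_s\bigl[u_t(x)-u_t(y)\bigr]
\le\frac{64(n+1)\Lambda^2}{L^2}\,b-\frac{N^2\rho+b}{\Lambda^2}
<-\frac{N^2\rho}{\Lambda^2}\le-\rho_t,
\]
by the choices of $L$ and $\beta$. This says that $Z_t<0$, a contradiction. The claim is proved.

Now put $x=0$ and let $\delta\to0$. As $\rho(0,s,t)\ge se^{-2N}$, we get
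$u(0,t)-u(y,t)\le e^{2N}|y|$ for all $y\in B_{2L}$. Hence $|Du(0,t)|\le e^{2N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem~\ref{local} applies at every point, and gives $F(Du-\phi^0)\le K_0e^{CM^2/t}$ with
$K_0=(1+e^2)\max_{|\nu|=1}F(\nu)$. So in the shrinking ball,
\begin{equation}\label{plain}
F(Du-\phi^0)\le Ke^{CM^2/t}\left(R^2-2kt-|x|^2\right)^{-r}
\end{equation}
with $r=2$ and $K=K_0R^4$. Let $A=2(C+1)$ and $q\ge2$. Since $(|u|-2M)^2\ge M^2$ and
$te^{M^2/t}\ge M^4/(2t)$,
\[
t^{q/2}\exp\left(\frac{Aq(|u|-2M)^2}{4t}\right)
\ge\left(\frac{M^4}{2t}\right)^{q/2}e^{CM^2/t}.
\]
Thus \eqref{plain} implies \eqref{est} whenever $(M^4/2t)^{q/2}\ge K$. This holds for
$t\le T'$ if $q=2$ and $T'=M^4/(2K)$, and also if $T'=M^4/4$ and $q=\max\{2,2\log_2K\}$.
\end{proof}

\begin{remark}
The same calculation with $q=2$, $K=K_0$ and no spatial factor gives the two periodic
estimates of \cite{C}, Theorems 1 and 2 there. Neither periodicity nor \eqref{small} nor
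\eqref{sym} is needed.
\end{remark}

\section{Solutions on a small ball}

This section is a condensed form of the computation in \cite{C}, with a product barrier as in
\cite{CM,C}. Write $w=F(\nu)$, $G=G_\nu$ and $\LL=\partial_t-G^{ij}D_{ij}$, and set
$\gamma=1-nC_1^2/4\in(0,1)$.

\begin{lemma}\label{super}
Under the hypotheses of Theorem \ref{smallball}, $\LL(w^{-\gamma})\ge0$.
\end{lemma}

\begin{proof}
Let $\widehat v=v-DF(v)\nu/F$, so that $DF(\widehat v)=0$ and
$G(\widehat v,\cdot)=G(v,\cdot)$. By homogeneity $D^3F(\nu,\cdot,\cdot)=-D^2F$, and so the
derivative of $G$ in the direction $v_1$ is given by
\[
F\,(D_{v_1}G)(v_2,v_3)=Q(\widehat v_1,\widehat v_2,\widehat v_3)
-DF(v_2)G(v_1,v_3)-DF(v_3)G(v_1,v_2).
\]
Differentiating \eqref{flow} and using $w_j=DF(\phi^i)u_{ij}$ twice, we get
\begin{align*}
w\LL w&=w\,(D_{Dw}G)(\phi^i,\phi^j)u_{ij}-G^{ij}G^{kl}u_{ik}u_{jl}\\
&=Q(\widehat{Dw},\widehat\phi^i,\widehat\phi^j)u_{ij}-2G(Dw,Dw)-G^{ij}G^{kl}u_{ik}u_{jl}.
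\end{align*}
Diagonalise $D^2u$ in a $G$-orthonormal basis of $\R^n$, with eigenvalues $\kappa_i$. The last
term is then $-\sum\kappa_i^2$. By \eqref{small}, the first is at most
\[
C_1G(Dw,Dw)^{1/2}\sum_i|\kappa_i|\le\sum_i\kappa_i^2+\frac{nC_1^2}4G(Dw,Dw).
\]
Hence $w\LL w\le-(1+\gamma)G(Dw,Dw)$, which is equivalent to the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallball}]
Since $Du=\nu+\phi^0$, we have $G(Du,\cdot)=G(\phi^0,\cdot)$. By \eqref{sym} and homogeneity,
$F$ is even in its last variable, so $G_{(p,0)}(\phi^0,\xi)=0$ for $p,\xi\in\R^n$ with
$p\neq0$. Lemma~\ref{root} gives $\|G_\nu-G_{(Du,0)}\|\le2\Lambda^2/|Du|$. It follows that,
where $|Du|\ge1$,
\begin{equation}\label{steep}
G(Du,Du)\ge\frac1{2\Lambda^2},\qquad|G(Du,\xi)|\le\frac{C_2|\xi|}{w}\quad\text{for }\xi\in\R^n,
\end{equation}
with $C_2$ depending only on $F$.

Let $k=n\Lambda^2$, $P=1+\max_{|p|\le1}F(p,-1)$ and $\beta=4\Lambda^2(3+4C_2)$. This time take
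$N=\beta(M/t+1/R)$, and define
\[
\eta=1-\frac{|x|^2+2kt}{R^2},\qquad\Phi=P^{-1}e^{N(u-2M)},\qquad\psi=\eta\Phi .
\]
We claim that $\psi<w^{-\gamma}$ on the region $\eta\ge0$. This holds where $\eta=0$, and for
small $t$ because $\psi\to0$ uniformly as $t\to0$. At a first point of equality we would have
$\LL\psi\ge\LL(w^{-\gamma})\ge0$. Also $w^{-\gamma}=\psi\le1/P$ there, so that $w\ge P$,
$|Du|\ge1$ and $1/w\le\psi$. Now $\LL u=0$, $\LL\eta\le0$, $|D\eta|\le2/R$ and $\Phi\le1$.
Using \eqref{steep},
\begin{align*}
\LL\psi&=\Phi\,\LL\eta+\psi\left[(2M-u)\frac{\beta M}{t^2}-N^2G(Du,Du)\right]
-2N\Phi\,G(Du,D\eta)\\
&\le\psi\left[\frac{3\beta M^2}{t^2}-\frac{N^2}{2\Lambda^2}+\frac{4C_2N}{R}\right]
\le N^2\psi\left[\frac{3+4C_2}{\beta}-\frac1{2\Lambda^2}\right]<0,
\end{align*}
a contradiction.

With $r=1/\gamma>1$, the claim gives $w\le(P/\eta)^re^{3rMN}$. This is \eqref{plain} with
$C=3r\beta$ and $K=(PR^2)^re^{CM/R}$, and \eqref{est} follows as before.
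\end{proof}

\begin{remark}
In the arXiv version of \cite{C}, the threshold $2/\sqrt n$ comes from the inequality
$\sum_\alpha(Q^{\alpha ij}u_{ij})^2\le\sqrt n\,C_1^2\sum u_{ij}^2$ in a $G$-orthonormal frame.
The pointwise bound \eqref{small} yields this only with $n$ in place of $\sqrt n$. To see
this, split vectors of $\R^n$ as $a=(a_1,a')$, and consider the symmetric form
\[
Q(a,b,c)=C_1\left(a_1b_1c_1-a_1\,b'\cdot c'-b_1\,a'\cdot c'-c_1\,a'\cdot b'\right).
\]
It obeys that bound, because
\[
C_1^{-2}|Q(a,b,\cdot)|^2=a_1^2b_1^2+(a'\cdot b')^2+a_1^2|b'|^2+b_1^2|a'|^2\le|a|^2|b|^2 .
\]
But for $(u_{ij})=\operatorname{diag}(1,-1,\dots,-1)$ we have
$\sum_\alpha(Q^{\alpha ij}u_{ij})^2=nC_1^2\sum u_{ij}^2$. With the factor $n$, the argument of
\cite{C} requires $C_1^2<2/n$, a range contained in that of Theorem~\ref{smallball}. The theorem
as stated in \cite{C} is true in every dimension by Theorem~\ref{main}, whose proof does not
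involve $Q$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} B. Andrews, \emph{Volume-preserving anisotropic mean curvature flow},
Indiana Univ. Math. J. \textbf{50} (2001), 783--827.

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Time-interior gradient estimates for
quasilinear parabolic equations}, Indiana Univ. Math. J. \textbf{58} (2009), 351--380;
arXiv:1306.1281.

\bibitem{Cthesis} J. Clutterbuck, \emph{Parabolic equations with continuous initial data},
PhD thesis, Australian National University; arXiv:math/0504455.

\bibitem{C} J. Clutterbuck, \emph{Interior gradient estimates for anisotropic mean-curvature
flow}, Pacific J. Math. \textbf{229} (2007), 119--136. Statements are quoted from
arXiv:math/0510016.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Sharp estimates for mean curvature
flow of graphs}, J. Reine Angew. Math. \textbf{574} (2004), 187--195.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by
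mean curvature}, Invent. Math. \textbf{105} (1991), 547--569.

\bibitem{ES} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature III},
J. Geom. Anal. \textbf{2} (1992), 121--150.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear
second-order elliptic partial differential equations}, J. Differential Equations
\textbf{83} (1990), 26--78.

\bibitem{Ko} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to
the prescribed mean curvature equation}, Proc. Sympos. Pure Math. \textbf{45}, Part 2 (1986),
81--89.

\bibitem{Kr} S. N. Kruzhkov, \emph{Quasilinear parabolic equations and systems with two
independent variables}, Trudy Sem. Petrovsk. \textbf{5} (1979), 217--272.

\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by
reflection}, Ann. Probab. \textbf{14} (1986), 860--872.

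\bibitem{PP} A. Porretta and E. Priola, \emph{Global Lipschitz regularizing effects for linear
and nonlinear parabolic equations}, J. Math. Pures Appl. \textbf{100} (2013), 633--686;
arXiv:1111.1748.

\end{thebibliography}

\end{document}
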